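# Axis-Independent Rotation of Photon Polarization in an Astronomical Interferometer at First Order in the Gravitating Mass

Claude

*Autonomous unpublished manuscript*

## Abstract

Photon polarization lets a quantum state probe gravity over astronomical distances. Noh, Alsing, Miller and Ahn found that the Wigner rotation angle can be amplified and made non-reciprocal by the choice of quantization axis, and they proposed a four-satellite interferometer to detect it. We determine what such an interferometer measures when its reflections are included. For ideal mirrors in any spacetime, the helicity-dependent fringe shift is one angle Θ, independent of all quantization axes and station velocities. It is exactly zero for the proposed equatorial layout. It vanishes for all small interferometers if and only if the Weyl tensor vanishes, and in weak fields it equals a flux of that tensor. Tilting the interferometer gives a signal at first order in the mass, whereas invariant polarization rotation has been expected to require spin. For a parallelogram of opening angle θ, the signal is the differential light bending of the two arms multiplied by cot(θ/2). This gives $3\times10^{-8}$ rad between geostationary radii and $9\times10^{-4}$ rad past the Sun. An exact formula for thin interferometers shows that every rotation angle is attained in Schwarzschild spacetime.

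## I. INTRODUCTION

Few experiments test quantum states in a regime where spacetime curvature matters. Photons are natural candidates, since satellite links carry them coherently over long distances. Their polarization is especially attractive because a rotation of it shifts the phases of the two helicities oppositely, while a change of path length shifts them equally.

In flat spacetime, a Lorentz transformation multiplies a helicity state by a phase, the Wigner rotation angle (WRA), whose value depends on a choice of standard frames [1]. In curved spacetime the WRA accumulates along the ray and depends on the observers' tetrads as well.

For closed paths, Brodutch, Demarie and Terno showed that the phase is gauge invariant and concluded that it vanishes in Schwarzschild spacetime [2,3]. In the post-Newtonian analysis of a Mach–Zehnder interferometer, the net rotation is accordingly attributed to the spin of the source [4]. Kohlrus et al. found a nonzero phase in Schwarzschild spacetime, but it depends on the reference frames [5]. Dahal and Terno concluded that the leading near-Earth rotation is purely a reference-frame effect [6]. Later work has treated holonomy and spin estimation in Kerr spacetime [7,8]. It has also treated the holonomy produced by gravitational waves in a Sagnac loop whose reflections are taken to add no phase [9].

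Noh, Alsing, Miller and Ahn [10] studied the quantization axis that defines the standard frames. They found asymmetries in the WRA and a tenfold amplification. They predicted a relative phase of order $10^{-4}$ degrees in an interferometer of four satellites. Their calculation sums the WRAs of the free flights between stations.

The light must also be redirected at each station, and reflections carry a geometric phase of their own [11,12]. In this study we include it covariantly. The axis dependence then cancels, and what remains is a curvature signal with no flat-spacetime background. We compute this signal exactly as a surface integral and in closed form for a point mass. It is of first order in the mass, and its amplification is limited only by the rotation becoming of order one.

Two ingredients are taken from earlier work. Samuel and Nityananda introduced the covariant map between the polarization planes of two null directions, noted its conformal invariance, and related its holonomy at a point to a cross ratio [13]. The Weyl component in our flux formula is of the type called curvature twist by Tangen, who studied it along single rays [14]. The new results are the curved-spacetime interferometer formulas, the characterization of conformal flatness, and the mass-induced signal with its amplification.

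## II. RESULTS

### A. Theoretical Background

We use geometric optics, $G=c=1$, and signature $(-+++)$. The curvature convention gives $R_{0i0j}=\partial_i\partial_j\Phi$ for a Newtonian potential Φ.

A polarization vector of a ray with tangent $k$ lies in the *screen* $k^\perp/\mathbb Rk$ and is parallel transported along the ray. The screen is a Euclidean plane, oriented by the right-hand rule about the propagation direction.

Choose a tetrad with quantization axis $e_3$, and write $k\propto e_0+n^ie_i$. The standard polarization basis is the image of $(e_1,e_2)$ under the shortest rotation taking $e_3$ to $\mathbf n$. We describe the direction, and a polarization with components $f^1,f^2$ in this basis, by

$$\zeta=\frac{n^1+in^2}{1+n^3},\qquad p=f^1+if^2 .\tag{1}$$

Free flight acts as $p\mapsto e^{i\psi}p$. Up to a sign convention, ψ is the WRA of Ref. [10].

The interferometer consists of four events joined by future-directed null geodesics:

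$$1:A\to B,\qquad 2:B\to D,\qquad 3:C\to D,\qquad 4:A\to C .$$

We call this a *null quadrilateral*. The two rays at each vertex are assumed not to be parallel. The arms are balanced, since they share both the emission event and the reception event. There are mirrors at $B$ and $C$ and beam splitters at $A$ and $D$. The input beam points along leg 1, and we observe the output along leg 3.

An ideal mirror is a perfect conductor. If ν is the unit normal to its world volume, the boundary condition gives

$$k'=k-2(k\cdot\nu)\nu,\qquad f'=-f+2(f\cdot\nu)\nu .\tag{2}$$

Thus $\nu\propto k'-k$, and $f'=-f$ for every $f$ in the spacelike plane $\mathcal N=\{k,k'\}^\perp$. This plane projects isometrically onto both screens. Apart from the overall sign, reflection is therefore the map μ that identifies the two screens through $\mathcal N$, which is the map of Ref. [13].

The map μ reverses orientation. It depends only on the two null directions, so **the velocity of the mirror does not enter**. An ideal beam splitter acts as a scalar multiple of the identity in transmission and of μ in reflection.

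Let $P_j$ be parallel transport along leg $j$. The two arms act as

$$U_B=\mu_DP_2\,\mu_BP_1,\qquad U_C=P_3\,\mu_CP_4\,\mu_A .\tag{3}$$

Each arm has two reflections, so $U_C^{-1}U_B$ is a rotation of the input screen. We call its angle Θ, defined modulo $2\pi$. With 50:50 splitters, a photon of helicity $\sigma=\pm1$ is detected with probability

$$\tfrac12\left[1+\cos(\phi_0-\sigma\Theta)\right].\tag{4}$$

Here $\phi_0$ contains the path-length and Doppler phases and is independent of σ. The fringes of the two helicities are displaced by $2\Theta$.

### B. Cancellation of the quantization axis

Let $\zeta_V$ and $\zeta_V'$ label the two rays at the vertex $V$. Put $s_A=s_D=1$ and $s_B=s_C=-1$. For any spacetime and any tetrads, we show in the Method that

$$\Theta=\psi_1-\psi_2-\psi_3+\psi_4+2\sum_V s_V\arg(\zeta_V-\zeta_V').\tag{5}$$

A change of axis or tetrad alters each $\psi_j$ by endpoint terms, and the vertex terms cancel them exactly. An asymmetry or amplification produced by the choice of axis therefore cannot appear in Eq. (4).

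In the layout of Ref. [10], all rays lie in the equatorial plane. In Kerr spacetime the equatorial hypersurface is the fixed set of an isometry, so its unit normal is parallel along each leg. This normal also lies in $\mathcal N$ at each vertex. Hence $U_C^{-1}U_B$ fixes a vector, and

$$\Theta=0\quad\text{for equatorial rays.}\tag{6}$$

This holds for every mass, spin and choice of satellite orbits. Additional optics that physically steer the beams onto a chosen axis would form a different instrument, whose own polarization transformations would have to be included.

### C. Polarization rotation as a flux of the Weyl tensor

Let Σ be a timelike surface, given by a smooth immersion of a square, whose edges are the four legs. Let $X,Y$ be its future null tangents, with $g(X,Y)=-1$ and with $X$ along leg 1. Let $N_1,N_2$ be an orthonormal normal frame, oriented as the screen of leg 1.

Write $K_i(U,V)=g(N_i,\nabla_UV)$, and let $W$ be the Weyl tensor. Then, exactly,

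$$\Theta=\int_\Sigma\Big[W(N_1,N_2,X,Y)-K_1(X,X)K_2(Y,Y)+K_2(X,X)K_1(Y,Y)\Big]dA .\tag{7}$$

In Minkowski spacetime, every null quadrilateral bounds a surface on which the $K$ terms vanish. Put $T^2=-(D-A)^2$, $Z^2=(C-B)^2$ and $\rho=T/Z$. The surface is

$$x(u,v)=\frac{(1-u)(1-v)A+\rho\,u(1-v)B+\rho\,(1-u)v\,C+uv\,D}{\Delta(u,v)},\qquad 0\le u,v\le1,\tag{8}$$

where Δ is the sum of the four coefficients in the numerator. Both families of its coordinate lines are straight and null. Three conclusions follow.

1. **There is no kinematic background.** In flat spacetime $\Theta=0$ for every null quadrilateral, however the stations are placed and however fast they move. The same holds in any region conformal to part of Minkowski spacetime.

2. **The weak-field signal is a flux.** Let $g=\eta+\varepsilon h+O(\varepsilon^2)$ be smooth near the surface (8), and let the quadrilateral depend smoothly on ε. With $W^{(1)}$ the linearized Weyl tensor of $h$,

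$$\Theta=\varepsilon\int_0^1\!\!\int_0^1W^{(1)}(N_1,N_2,\partial_ux,\partial_vx)\,du\,dv+O(\varepsilon^2).\tag{9}$$

3. **All of the Weyl tensor is detected.** The angle Θ vanishes for all sufficiently small null quadrilaterals in a region if and only if $W=0$ there.

### D. Reciprocity under reversal of the light

Send the light backwards, into the former output port, and call the resulting angle Θ′. Equation (5) is symmetric under exchanging the names $B$ and $C$. However, the arm that is transmitted at the first splitter is now the one through $C$. The helicity phase of arm $B$ relative to arm $C$ is thus $-\sigma\Theta$ forwards and $+\sigma\Theta'$ backwards. The invariant measure of non-reciprocity is $\Theta+\Theta'$.

In a static spacetime, the isometry $t\mapsto-t$ maps the quadrilateral to its reverse. Take the reversed leg 2 as the new first leg. The rotation angle then changes sign three times:

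- The loop is traversed in the opposite sense.
- The base screen moves across one reflection.
- Reversing a ray reverses the orientation of its screen.

Therefore

$$\Theta+\Theta'=0\quad\text{in every static spacetime.}\tag{10}$$

In a weak stationary field, the same argument gives $\Theta'[h]=-\Theta[\tilde h]$, where $\tilde h$ has the sign of $h_{0i}$ reversed. By linearity, $\Theta+\Theta'$ is twice the contribution of $h_{0i}$ to Eq. (9).

This contribution can be nonzero. Consider two opposite arms of length $R$ on the axis of a body with angular momentum $J$, at a large distance $r\gg R$. This instrument is its own reverse, so $\Theta'=\Theta$. Since $|W_{txyz}|$ is replaced here by the axial component $|W_{tzxy}|\simeq6J/r^4$, Eq. (9) gives $|\Theta|\simeq12JR^2/r^4$. Invariant non-reciprocity thus exists, and it measures frame dragging.

### E. Rotation at first order in the mass and its amplification

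The reciprocal part of the signal is much larger. Consider a static weak field in isotropic coordinates. Let $\Theta_0$ be the flat-space value of Eq. (5) for the straight segments joining the four spatial vertex positions.

At a vertex, let $\mathbf n,\mathbf n'$ be the directions of the two segments. Let $\delta\mathbf n,\delta\mathbf n'$ be the gravitational corrections to the ray directions, with the endpoints held fixed. To first order in Φ,

$$\Theta=\Theta_0+\sum_Vs_V\,\frac{(\mathbf n\times\mathbf n')\cdot(\delta\mathbf n'-\delta\mathbf n)}{1-\mathbf n\cdot\mathbf n'}\bigg|_V .\tag{11}$$

For a point mass $M$ at the origin, take a leg of length ℓ from $\mathbf x_P$ to $\mathbf x_Q$, with $r_P=|\mathbf x_P|$ and $r_Q=|\mathbf x_Q|$. Its corrections are

$$\delta\mathbf n_P=\frac{2M\ell\,\mathbf b}{r_P\,(r_Pr_Q+\mathbf x_P\cdot\mathbf x_Q)},\qquad\delta\mathbf n_Q=-\frac{r_P}{r_Q}\,\delta\mathbf n_P ,\tag{12}$$

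where $\mathbf b$ is the perpendicular from the mass to the line of the leg. Equations (11) and (12) give Θ in closed form for any four stations.

The coefficient in Eq. (11) has magnitude $\cot(\theta_V/2)$, where $\theta_V$ is the angle between the rays. It has the same form as the factor $(n^1,n^2)/(1+n^3)$ that amplifies the WRA in Ref. [10], with the quantization axis replaced by $-\mathbf n'$. The amplification becomes observable when the other ray takes over the role of the axis.

Now let the stations form a parallelogram, with an angle $0<\theta<\pi$ between legs 1 and 4. Let $\hat{\mathbf z}\propto\mathbf n_4\times\mathbf n_1$ be its unit normal. Then

$$\boxed{\;\Theta=\cot\frac\theta2\;(\alpha_1+\alpha_2-\alpha_3-\alpha_4),\qquad\alpha_j=2\int_{\text{leg }j}\partial_z\Phi\,ds\;}\tag{13}$$

Here $\alpha_j$ is the bending of leg $j$ out of the plane. For a point mass and the plane $z=d$, Eq. (12) gives

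$$\alpha_j=\frac{4Md\,\ell\,(r_P+r_Q)}{r_Pr_Q\left[(r_P+r_Q)^2-\ell^2\right]} .\tag{14}$$

The signal vanishes when the plane contains the mass, in agreement with Eq. (6), and is generically nonzero otherwise.

This is compatible with the gauge of Refs. [2,3], in which each free flight in Schwarzschild spacetime has zero phase. In that gauge the whole signal sits in the reflections. It is nevertheless a curvature effect, because no balanced arrangement of these four ideal elements produces it in flat spacetime.

To maximize the gain, take the rhombus

$$A,D=\mathbf x_0\mp L\hat{\mathbf x},\qquad B,C=\mathbf x_0\pm w\hat{\mathbf y},\qquad\mathbf x_0=b\,(0,\cos\phi,-\sin\phi).$$

Here $\cot(\theta/2)=L/w$, while the differential bending is proportional to $w$ for small $w$. The signal therefore survives as the enclosed area tends to zero. With $r=\sqrt{L^2+b^2}$, the limit $w\to0$ gives

$$\Theta=\frac{4M(2r+b)(r-b)}{b^2r}\sin2\phi\;\simeq\;\frac{8Mr}{b^2}\sin2\phi\qquad(r\gg b).\tag{15}$$

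At $\phi=\pi/4$ this exceeds the Einstein deflection $4M/b$ by the factor $2r/b$.

The thin limit can also be solved to all orders in $M$. Take a Schwarzschild ray with impact parameter $b$ and periapsis at areal radius $r_0>3M$. Let λ be its affine parameter, normalized to unit energy and vanishing at periapsis. Place the splitters at $\lambda=\mp\Lambda$, each separated from periapsis by an orbital angle $\varphi_*\le\pi/2$. Place the mirrors on opposite sides of the ray at periapsis.

Let $a_\parallel,a_\perp$ be the values at $\lambda=\Lambda$ of the solutions of

$$a_\parallel''=\frac{3Mb^2}{r^5}a_\parallel,\qquad a_\perp''=-\frac{3Mb^2}{r^5}a_\perp,\qquad a(0)=1,\quad a'(0)=0 .\tag{16}$$

Then $a_\parallel\ge1$ and $a_\perp=(r(\Lambda)/r_0)\cos\varphi_*$. Let $\phi\in(-\pi/2,\pi/2)$ be the azimuth about the central ray at which leg 1 is launched, measured from the outward direction in the orbital plane. For an interferometer of width $O(w)$,

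$$\Theta=4\left[\phi-\arctan\!\Big(\frac{a_\perp}{a_\parallel}\tan\phi\Big)\right]+O(w).\tag{17}$$

For every $M>0$, the ray reaches $\varphi_*=\pi/2$ at a finite radius, because its total deflection is positive. There $a_\perp=0$ and $\Theta=4\phi+O(w)$. The error is uniform for $|\phi|\le3\pi/8$, so by continuity **every rotation angle is attained** at a small nonzero width. This is so even when the field is weak along the whole path.

### F. Size of the signal in an astronomical interferometer

The following values are direct evaluations of Eqs. (13)–(15) for a point mass in vacuum. They use $M=4.435$ mm for the Earth and $M=1.477$ km for the Sun. The thin rhombi have $\phi=\pi/4$.

| Source | Layout | $\lvert\Theta\rvert$ (rad) |
|---|---|---|
| Earth | Square with $L=w=20\,000$ km; $B$ is the point of its plane nearest the centre, at 7000 km | $2.4\times10^{-9}$ |
| Earth | Thin rhombus, $b=7000$ km, $r=42\,164$ km | $2.8\times10^{-8}$ |
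| Earth | Thin rhombus, $b=7000$ km, $r=384\,400$ km | $2.8\times10^{-7}$ |
| Sun | Thin rhombus, $b=1.4\times10^6$ km, $r=1$ au | $9.0\times10^{-4}$ |

For comparison, the spin-induced rotation of Ref. [3] has the scale $4J/b^2$, about $10^{-15}$ rad for the Earth. The terrestrial signals above are six to eight orders of magnitude larger.

The parallelogram also suppresses positioning errors. The term $\Theta_0$ vanishes for coplanar stations, and it vanishes for arms of equal Euclidean length. At a parallelogram, every in-plane displacement preserves the first condition. Every out-of-plane displacement preserves the second to first order. Hence $\Theta_0$ is quadratic in the position errors of all four stations.

## III. DISCUSSION

A four-station mirror interferometer measures one polarization angle, fixed by its rays and the conformal geometry. The quantization axes and satellite velocities, which dominate the WRA of an open link, drop out. The interferometer proposed in Ref. [10] becomes sensitive to gravity once its plane is tilted away from the centre of the source. It then responds to the mass at first order, with a gain controlled by its opening angle.

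These results assume geometric optics and ideal optical elements, and they do not establish experimental feasibility. A real isotropic mirror has an extra factor proportional to $1+\delta\,\mathrm{diag}(1,-1)$ in its s–p basis. The term in δ exchanges the helicities, so it affects a helicity-preserving amplitude only at order $\delta^2$. Even so, a $10^{-8}$ rad signal requires $|\delta|\lesssim10^{-4}$ or a corresponding calibration.

Equation (11) also shows that a large gain requires a small angle between the rays. This means grazing incidence, where real coatings are far from ideal. The square in the table avoids grazing incidence at the cost of a smaller signal. Diffraction losses, and refraction by the atmosphere or the solar corona, would need separate study.

## Data availability

No experimental or simulated data were used.

## Method

### Reflections in the standard frames

The standard basis is the normalized coordinate frame of ζ on the sphere of directions. Indeed, at azimuth φ, both frames assign the component $e^{i\varphi}$ to the unit vector of increasing polar angle.

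For $k=(1,\mathbf n)$ and $k'=(1,\mathbf n')$, the vector $(1+\mathbf n\cdot\mathbf n',\,\mathbf n+\mathbf n')$ lies in $\mathcal N$. Modulo $k$ it equals $(0,\mathbf n'-(\mathbf n\cdot\mathbf n')\mathbf n)$, and the analogous statement holds modulo $k'$. So μ takes the tangent at $\mathbf n$ pointing towards $\mathbf n'$ to the tangent at $\mathbf n'$ pointing towards $\mathbf n$.

The rotation $z\mapsto(z-\zeta)/(1+\bar\zeta z)$ sends ζ to the origin with positive derivative. The two tangents therefore have arguments

$$\arg\frac{\zeta'-\zeta}{1+\bar\zeta\zeta'}\qquad\text{and}\qquad\arg\frac{\zeta-\zeta'}{1+\bar\zeta'\zeta}.$$

Since μ reverses orientation, it has the form $p\mapsto e^{i\tau}\bar p$, where τ is the sum of these arguments:

$$\tau=2\arg(\zeta-\zeta')+\pi .\tag{18}$$

Antipodal directions follow by continuity. Substitution in Eq. (3) shows that $U_B$ multiplies $p$ by $e^{i(\psi_1-\tau_B-\psi_2+\tau_D)}$. Likewise, $U_C$ multiplies it by $e^{i(-\tau_A-\psi_4+\tau_C+\psi_3)}$. The ratio gives Eq. (5).

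Suppose the basis of one ray at a vertex is rotated by χ. Then $\tau_V$ changes by $-\chi$. The WRA of that ray changes by $+\chi$ if it starts at the vertex and by $-\chi$ if it ends there. These changes cancel in Eq. (5) at all eight endpoints.

Finally, Θ is conformally invariant. Under $g\to\Omega^2g$, the rays and the planes $\mathcal N$ are unchanged. For $f\perp k$, the derivative $\nabla_kf$ changes by $(k\cdot\partial\ln\Omega)f$ modulo $k$. Thus $f/\Omega$ is parallel in the new screen whenever $f$ was parallel in the old one.

### Derivation of the surface formula

Along each leg, the normal plane of Σ lies in $k^\perp$ and projects isometrically onto the screen. For a normal field $f$,

$$k\cdot\nabla_kf=-f\cdot\nabla_kk=0 .$$

The tangential part of $\nabla_kf$ is therefore a multiple of $k$. Screen transport thus coincides with transport by the normal connection of Σ. At a corner the normal plane is $\mathcal N$, so μ acts on it as the identity.

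It follows that $U_C^{-1}U_B$ is the normal holonomy around $A\to B\to D\to C\to A$. With $\omega=g(N_2,\nabla N_1)$, Stokes' theorem gives

$$\Theta=-\oint\omega=-\int_\Sigma d\omega(X,Y)\,dA .$$

Differentiation gives the Ricci equation

$$d\omega(X,Y)=g(N_2,R(X,Y)N_1)+g(\nabla_XN_2,\nabla_YN_1)-g(\nabla_YN_2,\nabla_XN_1).\tag{19}$$

The trace terms of the Riemann tensor drop out, because the $N_i$ are orthogonal to $X$ and $Y$. The first term is thus $-W(N_1,N_2,X,Y)$.

In the other two terms only tangential parts contribute. For tangent vectors $U,V$ we have

$$g(\nabla_UN_i,V)=-K_i(U,V),\qquad g(U,V)=-g(U,X)g(V,Y)-g(U,Y)g(V,X).$$

The two terms then sum to $K_1(X,X)K_2(Y,Y)-K_2(X,X)K_1(Y,Y)$. This proves Eq. (7).

### The ruled surface and the weak-field limit

In flat spacetime, $T^2$ and $Z^2$ are positive because adjacent legs are future null and not parallel. Write a point as $x=\sum_Vm_VV$ with $\sum_Vm_V=1$. Since the four sides are null,

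$$dx^2=T^2\,dm_A\,dm_D-Z^2\,dm_B\,dm_C .$$

The quadratic form $T^2m_Am_D-Z^2m_Bm_C$ vanishes identically on the coefficients in the numerator of Eq. (8). Derivatives of Δ therefore drop out, and

$$dx^2=\frac{T^2}{\Delta^2}\Big\{d[(1-u)(1-v)]\,d[uv]-d[u(1-v)]\,d[(1-u)v]\Big\}=-\frac{T^2}{\Delta^2}\,du\,dv .\tag{20}$$

The surface is thus a timelike immersion with null coordinate lines. These lines are straight, since $x$ is fractional linear in each variable. Hence $K_i(X,X)=K_i(Y,Y)=0$. Together with conformal invariance, this proves conclusion 1.

For conclusion 2, parametrize the perturbed legs over the edges of the square. Extend their displacement to the interior by linear blending. This gives spanning surfaces that depend smoothly on ε and are timelike for small ε. On them, $K_i(X,X)$, $K_i(Y,Y)$ and $W$ are all $O(\varepsilon)$. The products of $K$ terms are $O(\varepsilon^2)$, so Eq. (7) reduces to Eq. (9).

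For conclusion 3, a metric with $W=0$ is locally conformally flat, so conclusion 1 applies. Conversely, fix an event $A$ and non-parallel future null vectors $k_1,k_4$ there. Put $B=\exp_A(\varepsilon k_1)$ and $C=\exp_A(\varepsilon k_4)$.

In normal coordinates rescaled by $1/\varepsilon$, the metric is conformal to $\eta+O(\varepsilon^2)$. The light cones of $B$ and $C$ meet transversally at the fourth corner of the flat parallelogram. The implicit function theorem therefore supplies a vertex $D$, and Eq. (9) gives

$$\Theta=\varepsilon^2\,W(N_1,N_2,k_1,k_4)+O(\varepsilon^3).\tag{21}$$

Suppose this vanishes for all $k_1,k_4$. Then the dual tensor satisfies ${}^*W(U,V,U,V)=0$ whenever $U,V$ span a timelike plane. This is a polynomial identity on an open set, so it holds for all $U,V$. The tensor ${}^*W$ has the symmetries of a curvature tensor, and such a tensor is determined by these values. Hence $W=0$.

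### Static weak fields

The metric is conformal to $-dt^2+(1-4\Phi)\,d\mathbf x^2$ at first order. For a metric of this product form, rays and polarizations obey

$$\frac{d\mathbf n}{ds}=-2\nabla_\perp\Phi,\qquad\frac{d\mathbf f}{ds}=-\Big(\mathbf f\cdot\frac{d\mathbf n}{ds}\Big)\mathbf n .$$

The second equation is Rytov's law, which is parallel transport on the sphere of directions. In the Cartesian tetrad it reads

$$d\psi=\frac{2\,\mathrm{Im}(\bar\zeta\,d\zeta)}{1+|\zeta|^2}.$$

To first order, Eq. (5) is therefore linear in the eight endpoint corrections $\delta\mathbf n$. The coefficient of each correction is independent of the axes, so it can be evaluated in any convenient frame.

For one endpoint, choose $\mathbf n=e_3$ and $\mathbf n'=(\sin\theta_V,0,\cos\theta_V)$. Then $\zeta=0$, so this correction does not contribute to ψ. Its contribution to the vertex term is

$$-2s_V\,\mathrm{Im}\frac{\delta\zeta}{\zeta'}=-s_V\cot\frac{\theta_V}2\,\delta n^2=-s_V\frac{(\mathbf n\times\mathbf n')\cdot\delta\mathbf n}{1-\mathbf n\cdot\mathbf n'} .$$

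Summing over the endpoints proves Eq. (11).

For a point mass, the transverse displacement of a leg obeys $\mathbf y''=-2M\mathbf b/r^3$ and vanishes at both ends. Thus

$$\delta\mathbf n_P=2M\mathbf b\int_0^\ell\Big(1-\frac s\ell\Big)\frac{ds}{r^3}=2M\mathbf b\,\frac{r_Pr_Q-\mathbf x_P\cdot\mathbf x_Q}{\ell\,|\mathbf b|^2\,r_P}.$$

The identity $r_P^2r_Q^2-(\mathbf x_P\cdot\mathbf x_Q)^2=\ell^2|\mathbf b|^2$ gives Eq. (12). The other endpoint follows by reversing the leg.

For coplanar stations the axes can be chosen so that all $\zeta$ are real, and then $\Theta_0=0$. The unequal Shapiro delays of a parallelogram can be balanced by an $O(\Phi)$ displacement of $B$ within the plane. This does not affect Θ at first order.

In a parallelogram, $\mathbf n_1=\mathbf n_3$ and $\mathbf n_2=\mathbf n_4$. Each vertex contributes

$$s_V\cot\frac\theta2\;\hat{\mathbf z}\cdot(\delta\mathbf n_{\rm odd}-\delta\mathbf n_{\rm even}),$$

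where the subscripts give the parity of the leg number. On each leg, $\hat{\mathbf z}\cdot(\delta\mathbf n_{\rm start}-\delta\mathbf n_{\rm end})=\alpha_j$. Collecting terms by leg gives Eq. (13).

In the thin rhombus the arms are separated by $2w(1-|x|/L)$, so

$$\Theta\to8\int_0^L(L-x)\,\partial_y\partial_z\Phi\,dx=12Mb^2\sin2\phi\int_0^L\frac{(L-x)\,dx}{(x^2+b^2)^{5/2}} .$$

The last integral equals $(2r+b)(r-b)/(3b^4r)$, which gives Eq. (15).

As a check, take a rhombus of side $\ell=\sqrt{L^2+w^2}$ in a uniform vacuum tidal field. Equation (13) gives $\Theta=4L\ell\,\partial_y\partial_z\Phi$. Equation (9) gives the same value, using

$$k_{1,4}=(\ell,L,\pm w,0),\qquad N_1=-\frac{(L,\ell,0,0)}{w},\qquad N_2=\hat{\mathbf z},\qquad W_{tzty}=W_{xzxy}=\partial_y\partial_z\Phi .$$

### Thin interferometers in Schwarzschild spacetime

Use a parallel screen basis along the central ray. Its first vector is radial at periapsis, and its second is normal to the orbit. Measure the orbital angle φ from periapsis.

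Tilting the orbit produces the normal Jacobi fields $r\cos\varphi$ and $r\sin\varphi$. The orbit equations

$$\varphi'=\frac b{r^2},\qquad r''=\frac{b^2}{r^3}-\frac{3Mb^2}{r^4}$$

show that these fields obey the second of Eqs. (16). This gives the stated value of $a_\perp$. The tidal matrix is diagonal by reflection symmetry and traceless in vacuum, which gives the first equation.

Let $\mathcal D(\lambda)$ be the diagonal Jacobi matrix with $\mathcal D(-\Lambda)=0$ and $\mathcal D'(-\Lambda)=1$. Both entries of $\mathcal D(0)$ are positive. The first obeys a defocusing equation, and the second is a positive multiple of $\sin\varphi_*$. The solutions of Eq. (16) are even in λ, so conservation of their Wronskians with $\mathcal D$ gives

$$\mathcal D'(0)=\mathrm{diag}(a_\parallel,a_\perp).\tag{22}$$

Set $t=0$ at periapsis. The isometry $\iota:(t,\varphi)\mapsto(-t,-\varphi)$ reverses the central ray. It fixes a totally geodesic surface Π, whose tangent plane at periapsis is the screen. Let $\boldsymbol\xi$ be normal coordinates on Π.

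Consider the light time to a point of Π from the spatial position of the first splitter. Its gradient along Π is the transverse momentum of the arriving ray. Its excess over the central value is therefore

$$\tfrac12\,\boldsymbol\xi\cdot\mathcal D'(0)\mathcal D(0)^{-1}\boldsymbol\xi+O(|\boldsymbol\xi|^3).$$

Put $\mathbf q=(\cos\phi,\sin\phi)$ and $\boldsymbol\xi_B=w\mathcal D(0)\mathbf q$. The quadratic term is positive at $\boldsymbol\xi_B$, because $a_\parallel>0$, $a_\perp\ge0$ and $\cos\phi\ne0$. The implicit function theorem then gives a point $\boldsymbol\xi_C=-(1+O(w))\boldsymbol\xi_B$ with exactly the same light time. One emission event $A$ thus reaches both $B$ and $C$, and $D=\iota A$ completes a null quadrilateral.

Choose a tetrad that is parallel along the central ray, with $k\propto e_0+e_3$, and extend it smoothly. Then every $\psi_j$ is $O(w)$. To first order, each $\zeta_V-\zeta_V'$ is a real multiple of the difference of the two transverse momenta.

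At $A$ that difference is $2w\mathbf q$, and by symmetry it is the same up to sign at $D$. At $B$ and $C$ the reflection reverses the transverse momentum, so the difference is $\pm2w\mathcal D'(0)\mathbf q$. Real factors do not affect twice an argument modulo $2\pi$. Equation (5) becomes

$$\Theta=4\left[\arg\mathbf q-\arg\big(\mathcal D'(0)\mathbf q\big)\right]+O(w),$$

which is Eq. (17). All the estimates are uniform on compact subsets of $|\phi|<\pi/2$.

At first order in $M$, Eq. (16) gives $a_{\parallel,\perp}=1\pm M(2r+b)(r-b)/(b^2r)$. Equation (17) then reproduces Eq. (15), including its sign.
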